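\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of scattering for the NLS system]{A short proof of radial scattering for the quadratic nonlinear Schr\"odinger system in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper concerns the system
\begin{align*}
	\begin{cases}
		i\partial_t u+\Delta u=v\overline{u},\\
		i\partial_t v+\kappa\Delta v=u^2,
	\end{cases}
	\text{ on } \R\times\R^5,
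\end{align*}
with an arbitrary $\kappa>0$. Hamano, Inui, and Nishimura proved that its radial solutions below the ground state scatter without the mass-resonance condition. We derive their theorem from one monotonicity formula. After a rescaling, the Morawetz functional with the weight $\sqrt{1+|x|^2}$ is increasing, and its derivative controls the sixth power of the $L^3$ norm. This bounds the scattering norm directly, by a power of the distance to the threshold. The proof uses neither concentration compactness nor Tao's scattering criterion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Background}

We study the Cauchy problem
\begin{align}
\label{NLS}
\tag{NLS}
	\begin{cases}
		i\partial_t u+\Delta u=v\overline{u},\\
		i\partial_t v+\kappa\Delta v=u^2,\\
		(u(0),v(0))=(u_0,v_0)\in H^1(\R^5)\times H^1(\R^5),
	\end{cases}
\end{align}
where $\kappa>0$ and $(u,v)$ takes values in $\C^2$. The flow preserves
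\begin{align}
	\tag{Mass}
	M(u,v)&:=\|u\|_{L^2}^2+\|v\|_{L^2}^2,\\
	\tag{Energy}
	E(u,v)&:=\|\nabla u\|_{L^2}^2+\frac{\kappa}{2}\|\nabla v\|_{L^2}^2+\re\int_{\R^5}\overline{v}u^2\,dx.
\end{align}
The problem is $\dot H^{1/2}$-critical with respect to the symmetry
\begin{align}
\label{scaling}
	(u,v)(t,x)\mapsto\alpha^2(u,v)(\alpha^2t,\alpha x),\qquad\alpha>0.
\end{align}
Hayashi, Ozawa, and Tanaka \cite{HaOzTa13} developed the local theory and constructed ground states. A ground state is a nontrivial real-valued $H^1$ solution $(\phi,\psi)$ of
\begin{align}
\label{SE}
	-\phi+\Delta\phi=\phi\psi,\qquad -2\psi+\kappa\Delta\psi=\phi^2\qquad\text{in }\R^5
\end{align}
whose action $\frac12(E+M)$ is the least among such solutions. It generates the solution $(e^{it}\phi,e^{2it}\psi)$ of \eqref{NLS}, which does not scatter. The Pohozaev functional
\begin{align*}
	K(u,v):=\|\nabla u\|_{L^2}^2+\frac{\kappa}{2}\|\nabla v\|_{L^2}^2+\frac54\re\int_{\R^5}\overline{v}u^2\,dx
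\end{align*}
vanishes on the solutions of \eqref{SE}.

Scattering below the ground state was proved by Hamano \cite{Ham18p} in the mass-resonance case $\kappa=1/2$, and by Hamano, Inui, and Nishimura \cite{HaInNi21} for radial data when $\kappa\neq1/2$. Both papers follow the concentration compactness and rigidity method of Kenig--Merle \cite{KeMe06}. Inui and Nishimura \cite{InNi26p} have recently removed the radial assumption, by applying a new rigidity argument to the critical element constructed in \cite{HaInNi21}.

For the single equation, Dodson and Murphy \cite{DoMu17,DoMu18} found a shorter route. In the radial case it combines a virial/Morawetz estimate with a scattering criterion of Tao \cite{Tao04}. Their methods were carried over to quadratic systems by Wang and Yang \cite{WaYa19}, Meng and Xu \cite{MeXu21}, and Noguera and Pastor \cite{NoPa21a,NoPa21b}. The radial argument of \cite{DoMu17,NoPa21a} is the simplest earlier approach that we know, and it is the closest to ours.

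The purpose of this paper is to show that, for radial solutions of \eqref{NLS}, the Morawetz identity bounds the scattering norm by itself.

\subsection{Main results}

We give a new proof of the following theorem. For $\kappa\neq1/2$ it is \cite[Theorem 1.1]{HaInNi21}.

\begin{theorem}
\label{thm}
Let $\kappa>0$ and let $(\phi,\psi)$ be a ground state. If $(u_0,v_0)\in H^1(\R^5)\times H^1(\R^5)$ is radial and
\begin{align*}
	E(u_0,v_0)M(u_0,v_0)<E(\phi,\psi)M(\phi,\psi),\qquad K(u_0,v_0)\geq0,
\end{align*}
then the solution of \eqref{NLS} is global, and there are $(u_\pm,v_\pm)\in H^1(\R^5)\times H^1(\R^5)$ with
\begin{align*}
	\lim_{t\to\pm\infty}\|(u(t),v(t))-(e^{it\Delta}u_\pm,e^{it\kappa\Delta}v_\pm)\|_{H^1\times H^1}=0.
\end{align*}
\end{theorem}

Put $\mu:=E(\phi,\psi)M(\phi,\psi)$. This number is positive and depends only on $\kappa$ (see Section \ref{sec:var}). The two inequalities in Theorem \ref{thm} say that
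\begin{align}
\label{below}
	E(u_0,v_0)M(u_0,v_0)\leq(1-\delta)\mu,\qquad K(u_0,v_0)\geq0
\end{align}
for some $\delta\in(0,1)$. With $\jx:=\sqrt{1+|x|^2}$, we introduce the Morawetz functional
\begin{align*}
	V(t):=2\im\int_{\R^5}\frac{x}{\jx}\cdot\Big(\overline{u}\nabla u+\frac12\overline{v}\nabla v\Big)dx.
\end{align*}
The theorem comes from the next two propositions.

\begin{proposition}[Monotonicity]
\label{prop:mono}
There are $\varepsilon,c\in(0,1)$, depending only on $\kappa$, with the following property. If $(u_0,v_0)$ is radial and satisfies \eqref{below} and $M(u_0,v_0)\leq(\varepsilon\delta)^2$, then the solution is global and
\begin{align*}
	V'(t)\geq c\,\delta\,\big\|\jx^{-3/2}(u(t),v(t))\big\|_{H^1\times H^1}^2\qquad\text{for all }t\in\R.
\end{align*}
\end{proposition}

The condition on the mass is only a normalization, since it can always be arranged by \eqref{scaling}.

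\begin{proposition}[Space-time bound]
\label{prop:bound}
If $(u_0,v_0)$ is radial and satisfies \eqref{below}, then the solution is global and
\begin{align*}
	\int_{\R}\big(\|u(t)\|_{L^3}^6+\|v(t)\|_{L^3}^6\big)\,dt\leq C\delta^{-5},
\end{align*}
where $C$ depends only on $\kappa$.
\end{proposition}

\begin{remark}
The argument by contradiction in \cite{HaInNi21} gives no explicit bound of this kind. We have not tried to optimize the power of $\delta$. On the other hand, radial symmetry is essential to our proof, which does not recover the non-radial theorem of \cite{InNi26p}.
\end{remark}

\subsection{Difficulty and idea of the proof}

The virial weight $|x|^2/2$ produces the positive quantity $4K(u,v)$, but it has to be modified for large $|x|$ in order to give a bounded functional. In the method of \cite{DoMu17}, a modification at radius $R$ costs an error $O(R^{-2})$ at each time. This error is not integrable on $\R$, so one obtains only averaged decay. A second argument, based on the dispersive estimate and a splitting of the Duhamel integral, is then needed to reach scattering.

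We absorb the error at each fixed time instead. Take the weight $a=\jx$ and set $(f,g)=\jx^{-3/2}(u,v)$. The factor $\jx^{-3/2}$ is the square root of $\partial_r^2a$, and in five dimensions $-\Delta^2a$ is positive and comparable to $\partial_r^2a$. An exact computation then gives
\begin{align*}
	V'(t)\geq4K(f,g)+5\Big(\|f\|_{L^2}^2+\frac{\kappa}{2}\|g\|_{L^2}^2\Big)-9\int_{\R^5}|x|^2|v||f|^2\,dx.
\end{align*}
When the mass is small, $(f,g)$ is still below the ground state, so the first two terms control $\delta\|(f,g)\|_{H^1\times H^1}^2$. The weight $|x|^2$ in the last term is exactly the one allowed by the radial Sobolev inequality in $\R^5$. That term is therefore $O(M^{1/2}\|f\|_{H^1}^2)$ and can be absorbed.

The individual tools are known. The multiplier method and the use of the sign of $\Delta^2a$ go back to Morawetz \cite{Mor68} and Lin--Strauss \cite{LiSt78}. Weights like $\jx$ are commonly combined with radial decay for defocusing equations; see e.g. \cite{TaViZh07}. Applying the sharp Gagliardo--Nirenberg inequality to a localization of the solution, by way of \eqref{product} below, is taken from \cite{DoMu17}. Absorbing a nonlinear virial error through the radial Sobolev inequality is an idea from the blow-up argument of Ogawa--Tsutsumi \cite{OgTs91}. Our contribution is the observation that, with the above choice of $a$ and $(f,g)$, these tools leave no error term in the focusing problem.

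\section{Proof}

\subsection{Preparation of the proof}

\begin{notation}
We write
\begin{align*}
	\ell:=|\nabla u|^2+\frac{\kappa}{2}|\nabla v|^2,\qquad
	m:=|u|^2+\frac{\kappa}{2}|v|^2,\qquad
	n:=\re(\overline{v}u^2),
\end{align*}
and $L(u,v):=\int\ell\,dx$, $N(u,v):=\int n\,dx$. Then
\begin{align*}
	E=L+N,\qquad K=L+\frac54N,\qquad L=5E-4K.
\end{align*}
Pairs are normed by $\|(f,g)\|_X^2:=\|f\|_X^2+\|g\|_X^2$. The constants $C$, $C_1$, $C_2$ and those implicit in $\lesssim$ depend only on $\kappa$.
\end{notation}

Three standard results are quoted without proof: the local theory, the Strichartz estimate, and the sharp Gagliardo--Nirenberg inequality (Propositions \ref{LWP}, \ref{Str}, and \ref{GN}).

\begin{proposition}[Local theory \cite{HaOzTa13}]
\label{LWP}
For each $(u_0,v_0)\in H^1\times H^1$, \eqref{NLS} has a unique maximal-lifespan solution with $u,v\in C(I;H^1)\cap L^2_{\mathrm{loc}}(I;W^{1,10/3})$. It conserves $M$ and $E$, and $I=\R$ if it is bounded in $H^1\times H^1$.
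\end{proposition}

By interpolation, $u,v\in L^{12/5}_{\mathrm{loc}}(I;W^{1,3})$. By uniqueness, radial data give radial solutions.

\begin{proposition}[Strichartz estimate {\cite[Theorem 2.3.3]{Caz03}}]
\label{Str}
Let $\gamma\in\{1,\kappa\}$. If $i\partial_th+\gamma\Delta h=F$ on an interval $J\ni t_0$, then
\begin{align*}
	\|h\|_{L^\infty(J;L^2)}+\|h\|_{L^{12/5}(J;L^3)}\lesssim\|h(t_0)\|_{L^2}+\|F\|_{L^{12/7}(J;L^{3/2})}.
\end{align*}
\end{proposition}

We also need the radial Sobolev inequality of Strauss \cite{Str77}.

\begin{lemma}
\label{radial}
Every radial $f\in H^1(\R^5)$ satisfies $\||x|^2f\|_{L^\infty}\lesssim\|f\|_{H^1}$.
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty$. Then
\begin{align*}
	r^4|f(r)|^2\leq2\int_r^\infty|f(s)||f'(s)|s^4\,ds\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2}
\end{align*}
for every $r>0$.
\end{proof}

\subsection{Variational argument}
\label{sec:var}

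\begin{proposition}[Sharp Gagliardo--Nirenberg inequality {\cite[Corollary 2.10]{NoPa20}}]
\label{GN}
The inequality $|N|\leq C_{GN}M^{1/4}L^{5/4}$ holds on $H^1\times H^1$, and every ground state attains the best constant $C_{GN}$.
\end{proposition}

The unknowns of \cite{HaOzTa13,NoPa20} are $(u/\sqrt2,-v/2)$ in our notation. The inequality for complex-valued pairs follows from the real case by taking absolute values.

At a ground state we have $K=0$, hence $|N|=\frac45L$ and $L=5E$. Thus $\mu>0$ and $C_{GN}=\frac45(5\mu)^{-1/4}$, so that $K\geq\{1-(ML/(5\mu))^{1/4}\}L$ on $H^1\times H^1$. Since $(1-\eta)^{1/4}\leq1-\eta/4$ for $\eta\in(0,1)$, we obtain
\begin{align}
\label{coercive}
	M(f,g)L(f,g)\leq5(1-\eta)\mu\quad\Longrightarrow\quad K(f,g)\geq\frac{\eta}{4}L(f,g).
\end{align}

\begin{lemma}
\label{trap}
Under \eqref{below}, the solution is global and bounded in $H^1\times H^1$, and
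\begin{align}
\label{ML}
	M(u_0,v_0)L(u(t),v(t))\leq5(1-\delta)\mu\qquad\text{for all }t\in\R.
\end{align}
\end{lemma}

\begin{proof}
We may assume that the mass is not zero, so that $L(u(t),v(t))>0$ on $I$. The set of $t\in I$ with $K(u(t),v(t))\geq0$ is closed in $I$ and contains $0$. At each of its points we have $L=5E-4K\leq5E$. This gives the inequality in \eqref{ML} at that time, and then $K>0$ by \eqref{coercive}. Hence the set is also open, and it equals $I$. The solution is therefore bounded in $H^1\times H^1$, and $I=\R$.
\end{proof}

\subsection{Monotonicity of the Morawetz functional}

Let $a:=\jx$ and $w:=\jx^{-1}\in(0,1]$. From $\nabla w^s=-sw^{s+2}x$ and $|x|^2w^2=1-w^2$ we get
\begin{align}
\label{lap}
	\Delta w^s=s(s-3)w^{s+2}-s(s+2)w^{s+4}\qquad\text{in }\R^5.
\end{align}
In particular, using $s=-1,1,3$,
\begin{align}
\label{weight}
	\partial_r^2a=w^3,\qquad\Delta a=4w+w^3,\qquad-\Delta^2a=8w^3+12w^5+15w^7.
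\end{align}

\begin{lemma}[Morawetz identity]
\label{Morawetz}
For a radial solution of \eqref{NLS}, $V$ is of class $C^1$ and
\begin{align}
\label{Mor}
	V'(t)=\int\big\{4w^3\ell+(8w^3+12w^5+15w^7)m+(4w+w^3)n\big\}dx.
\end{align}
\end{lemma}

\begin{proof}
This is the usual computation. Put $Ah:=4\nabla a\cdot\nabla h+2(\Delta a)h$. If $i\partial_th+\gamma\Delta h=F$, integration by parts gives
\begin{align*}
	&\frac{d}{dt}\,2\im\int\nabla a\cdot\overline{h}\nabla h\,dx
	=\re\int\overline{(F-\gamma\Delta h)}\,Ah\,dx\\
	&\qquad=\gamma\int\Big(4\sum_{j,k}(\partial_j\partial_ka)\,\partial_j\overline{h}\,\partial_kh-(\Delta^2a)|h|^2\Big)dx+\re\int\overline{F}Ah\,dx.
\end{align*}
We use the resulting identity, integrated in time, for $(h,\gamma,F)=(u,1,v\overline{u})$ and $(v,\kappa,u^2)$. To justify it, mollify $h$ and $F$ in $x$. One can pass to the limit because $\nabla a$ and its derivatives are bounded, $h\in C(I;H^1)\cap L^{12/5}_{\mathrm{loc}}(I;W^{1,3})$, and $F\in C(I;L^{3/2})$.

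For radial $h$, the sum over $j,k$ equals $(\partial_r^2a)|\nabla h|^2$. The nonlinear terms contribute
\begin{align*}
	\re\int\Big(\overline{v}u\,Au+\frac12\overline{u}^2Av\Big)dx
	=\int\big(2\nabla a\cdot\nabla n+3(\Delta a)n\big)dx=\int(\Delta a)n\,dx.
\end{align*}
Inserting \eqref{weight}, we obtain \eqref{Mor} in integrated form. Its right-hand side is continuous in $t$, so $V\in C^1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
The solution is global by Lemma \ref{trap}. Fix $t$, and write $M_0:=M(u_0,v_0)$ and $(f,g):=w^{3/2}(u(t),v(t))$. For $\chi=w^{3/2}$ and $h\in H^1$, integration by parts gives
\begin{align}
\label{product}
	\int|\nabla(\chi h)|^2dx=\int\big(\chi^2|\nabla h|^2-\chi(\Delta\chi)|h|^2\big)dx,
\end{align}
and $-4\chi\Delta\chi=9w^5+21w^7$ by \eqref{lap}. Hence
\begin{align}
\label{Lfg}
	4L(f,g)=\int\big\{4w^3\ell+(9w^5+21w^7)m\big\}dx,\qquad N(f,g)=\int w^{9/2}n\,dx.
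\end{align}
We subtract $4K(f,g)=4L(f,g)+5N(f,g)$ from \eqref{Mor}. Since $w^3m=|f|^2+\frac{\kappa}{2}|g|^2$, $w^3n=\re(\overline{v}f^2)$, and $w^{-2}=1+|x|^2$, the result is
\begin{equation}
\label{key}
\begin{split}
	V'(t)=4K(f,g)&+\int(8+3w^2-6w^4)\Big(|f|^2+\frac{\kappa}{2}|g|^2\Big)dx\\
	&+\int\big\{4|x|^2+5(1-w^{3/2})\big\}\re(\overline{v}f^2)\,dx.
\end{split}
\end{equation}

We have $M(f,g)\leq M_0$, and \eqref{Lfg} gives $L(f,g)\leq L(u(t),v(t))+C_1M_0$. Require $C_1\varepsilon^4\leq5\mu/2$. Then \eqref{ML} and $M_0\leq(\varepsilon\delta)^2$ yield
\begin{align*}
	M(f,g)L(f,g)\leq5(1-\delta)\mu+C_1M_0^2\leq5\Big(1-\frac{\delta}{2}\Big)\mu,
\end{align*}
and so $4K(f,g)\geq\frac{\delta}{2}L(f,g)$ by \eqref{coercive}. Moreover, $8+3w^2-6w^4\geq5$. The first two terms on the right of \eqref{key} therefore add up to at least $2c\delta\|(f,g)\|_{H^1}^2$, where $c:=\frac14\min\{1,\kappa/2\}$.

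In the last term, $0\leq1-w^{3/2}\leq1-w^2\leq|x|^2$. By Lemma \ref{radial}, the absolute value of this term is at most
\begin{align*}
	9\int|x|^2|v||f|^2dx\leq9\|v\|_{L^2}\|f\|_{L^2}\||x|^2f\|_{L^\infty}\leq C_2\,\varepsilon\delta\,\|f\|_{H^1}^2.
\end{align*}
Requiring also $C_2\varepsilon\leq c$ completes the proof.
\end{proof}

\subsection{Space-time bound and scattering}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
We may assume $(u_0,v_0)\neq(0,0)$. The scaling \eqref{scaling} multiplies $M$ by $\alpha^{-1}$, multiplies $E$ and $K$ by $\alpha$, and preserves the $L^6(\R;L^3)$ norm. It affects neither \eqref{below} nor the conclusion, so we may assume $M(u_0,v_0)=(\varepsilon\delta)^2$. Then \eqref{ML} and the Cauchy--Schwarz inequality give
\begin{align*}
	\|(u(t),v(t))\|_{H^1}^2\lesssim\delta^{-2},\qquad|V(t)|\lesssim(ML)^{1/2}\lesssim1.
\end{align*}
Let $f=\jx^{-3/2}u$. Since $|u|\leq(1+|x|^2)|f|$, the embedding $H^1\subset L^3$ and Lemma \ref{radial} show that
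\begin{align*}
	\|u\|_{L^3}^3\leq\|f\|_{L^3}\|u\|_{L^3}^2+\||x|^2f\|_{L^\infty}\|u\|_{L^2}^2
	\lesssim\|f\|_{H^1}\|u\|_{H^1}^2\lesssim\delta^{-2}\|f\|_{H^1}.
\end{align*}
The same holds for $v$ and $g=\jx^{-3/2}v$. Squaring and applying Proposition \ref{prop:mono}, we find
\begin{align*}
	\|u(t)\|_{L^3}^6+\|v(t)\|_{L^3}^6\lesssim\delta^{-5}V'(t).
\end{align*}
Since $|V|\lesssim1$, integration over $\R$ proves the proposition.
\end{proof}

It remains to pass from the space-time bound to scattering, which is routine.

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma \ref{trap} and Proposition \ref{prop:bound}, the solution is global, $B:=\sup_t\|(u(t),v(t))\|_{H^1}$ is finite, and $u,v\in L^6(\R;L^3)$. Let $X(J):=L^{12/5}(J;W^{1,3})$ and $Y(J):=L^{12/7}(J;W^{1,3/2})$. On a compact interval $J$, Proposition \ref{Str} applied to $(u,v)$ and to its gradient, together with H\"older's inequality, gives
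\begin{align*}
	\|(u,v)\|_{X(J)}&\leq CB+C\|(v\overline{u},u^2)\|_{Y(J)},\\
	\|(v\overline{u},u^2)\|_{Y(J)}&\leq C\|(u,v)\|_{L^6(J;L^3)}\|(u,v)\|_{X(J)}<\infty.
\end{align*}
Divide $\R$ into finitely many intervals on each of which $C^2\|(u,v)\|_{L^6L^3}\leq1/2$. Then $\|(u,v)\|_{X(J)}\leq2CB$ for every compact $J$ contained in one of them. Hence $u,v\in X(\R)$, and so $v\overline{u},u^2\in Y(\R)$. Writing $U_\kappa(t):=(e^{it\Delta},e^{it\kappa\Delta})$, we deduce from Duhamel's formula and Proposition \ref{Str} that
\begin{align*}
	\|U_\kappa(-t)(u,v)(t)-U_\kappa(-s)(u,v)(s)\|_{H^1}\lesssim\|(v\overline{u},u^2)\|_{Y([s,t])}\to0
\end{align*}
when $s<t$ both tend to $+\infty$ or both tend to $-\infty$. Thus $U_\kappa(-t)(u,v)(t)$ has limits $(u_\pm,v_\pm)$ in $H^1\times H^1$ as $t\to\pm\infty$. Since $U_\kappa(t)$ is unitary on this space, the theorem follows.
\end{proof}

\end{document}
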